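# A short proof of the fractional Feynman–Kac formula for generalized grey Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus and Jahnert proved that the expectation of Donsker's delta of generalized grey Brownian motion is a Green's function of the time-fractional heat equation. We give a half-page proof, under weaker hypotheses. The equation for a single plane wave has a nonnegative, monotone integrand, so it supplies every bound needed to superpose plane waves. No Wright functions, Fox functions or asymptotic expansions are used. As a supplement, we give a formula for the second derivative of the solution, which extends the theorem to all bounded continuous initial values.

## 1. The theorem and its history

### Setting

Fix $0<\beta<1$ and $0<\alpha<2$. Write

$$
E_\beta(z)=\sum_{n\ge0}\frac{z^n}{\Gamma(1+\beta n)},\qquad
g(s)=\frac{s^{\beta-1}}{\Gamma(\beta)},\qquad
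(I^\beta h)(\tau)=\int_0^\tau g(\tau-s)h(s)\,ds .
$$

The Mittag-Leffler measure $\mu_\beta$ is the probability measure on $\mathcal S'(\mathbb R)$ with

$$
\mathbb E\,e^{i\langle\cdot,\eta\rangle}=E_\beta\big(-\tfrac12\langle\eta,\eta\rangle\big). \tag{1}
$$

The pairing and (1) extend by continuity to real $\eta\in L^2(\mathbb R)$. The measure is constructed from Pollard's theorem [P]:

$$
E_\beta^{(N)}(-z)\ge0\qquad(z\ge0,\ N=0,1,2,\dots). \tag{2}
$$

Conversely, (1) implies (2), as Section 3 shows. So (2) is already part of the setting.

Generalized grey Brownian motion is $B_t=\langle\cdot,\eta_t\rangle$, where

$$
\eta_t(s)=\big(M_-^{\alpha/2}\mathbf 1_{[0,t)}\big)(s)=c_\alpha\big[(t-s)_+^{(\alpha-1)/2}-(-s)_+^{(\alpha-1)/2}\big]
$$

and $c_\alpha$ is chosen so that $\|\eta_1\|_2=1$. By scaling, $\|\eta_t\|_2^2=t^\alpha$. Hence $B_t$ has characteristic function $E_\beta(-\lambda^2t^\alpha/2)$.

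Donsker's delta is defined as the weak integral

$$
\delta_y(x+B_t)=\frac1{2\pi}\int_{\mathbb R}e^{i\lambda(x+B_t-y)}\,d\lambda
$$

in the distribution space $(\mathcal S)^{-1}_{\mu_\beta}$ of [GJRS]. We reprove its existence in Section 3. The expectation of a weak integral is, by definition, the integral of the expectations. Thus

$$
K(t,x,y):=\mathbb E\,\delta_y(x+B_t)=\frac1{2\pi}\int_{\mathbb R}e^{i\lambda(x-y)}E_\beta\big(-\tfrac12\lambda^2t^\alpha\big)\,d\lambda. \tag{3}
$$

The main theorem of [GJ, Section 4] says that $K$ is a Green's function, in the following sense.

**Theorem 1.** *Let $u_0\in L^1(\mathbb R)$ and $f(\lambda)=\frac1{2\pi}\int u_0(y)e^{-i\lambda y}\,dy$. Suppose that $\lambda^2f\in L^{1+\varepsilon}(\mathbb R)$ for some $\varepsilon>0$. Then $u_0$ has a continuous version, the function*

$$
u(t,x)=\int_{\mathbb R}K(t,x,y)\,u_0(y)\,dy
$$

*is $C^2$ in $x$, and for all $t>0$ and $x\in\mathbb R$,*

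$$
u(t,x)=u_0(x)+\tfrac12\Big(I^\beta\,u_{xx}\big((\cdot)^{\beta/\alpha},x\big)\Big)\big(t^{\alpha/\beta}\big). \tag{4}
$$

*All integrals converge absolutely, and $u(t,\cdot)\to u_0$ uniformly as $t\downarrow0$.*

In [GJ] it is also assumed that $u_0\in L^2$ and $\lambda f\in L^{1+\varepsilon}$. We use neither assumption.

### Previous proofs

**Smooth data.** Schneider and Wyss [SW] solved the equation for Schwartz data and $\alpha=\beta$. Schneider [S] represented their solution by grey Brownian motion. Bender and Butko [BB] treat general memory kernels and Schwartz data by Fourier transform. Chen [C] and Bender, Bormann and Butko [BBB] use subordination, for data in the domain of a semigroup generator. Theorem 1 allows rougher data. For example, $x_+^{3/2}e^{-x}$ satisfies all hypotheses of [GJ] with $\varepsilon=2$, but lies in neither $C^2$ nor $H^2$.

**The original proof.** Grothaus and Jahnert write $E_\beta$ as the Laplace transform of the $M$-Wright function. They justify the definition of $u$, and then each differentiation, by separate estimates involving Gaussian integrals and negative moments of that function.

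**Rough data.** The Caputo form of the equation has been solved for larger classes of data. Kochubei [K] and Eidelman and Kochubei [EK] allow bounded continuous data on the line, using expansions of Fox $H$-functions and their derivatives. Kemppainen, Siljander and Zacher [KSZ] allow $u_0,f\in L^1$. They work with $H$-function kernels and Mittag-Leffler asymptotics. These papers also treat more general equations.

### What is new

The contribution is the proof in Section 2. Like [GJ], [BB] and [KSZ], it uses the Fourier transform, but all of its Mittag-Leffler analysis is the single line (5). The equality in that line is classical. The resulting bound on $E_\beta$ is known from Vergara and Zacher [VZ, Lemma 6.1], whose monotonicity argument we use, and from Simon [Si]. It was applied to decay rates in [KSVZ]. Our observation is that this line, which we prove in full, suffices for the whole theorem, including the existence of Donsker's delta.

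Section 4 is a supplement. It gives a formula for $u_{xx}$ that I have not seen elsewhere, and uses it to reach Kochubei's class of bounded continuous data without $H$-functions.

## 2. Proof of Theorem 1

Put $\tau=t^{\alpha/\beta}$ and $m_s(\lambda)=E_\beta(-\lambda^2s^\beta/2)$. Then $m_\tau$ is the characteristic function of $B_t$. By (2) with $N=0,1$, the function $s\mapsto m_s(\lambda)$ is nonnegative and nonincreasing.

**Step 1: one plane wave.** By Euler's beta integral, $I^\beta$ maps $s^{n\beta}/\Gamma(1+n\beta)$ to the same expression with $n+1$ in place of $n$. The series for $m_s(\lambda)$ converges uniformly in $s\in[0,\tau]$. Integrating it termwise gives the equality in

$$
\boxed{\;0\le\frac{\tau^\beta}{\Gamma(1+\beta)}\,\frac{\lambda^2}2\,m_\tau(\lambda)\le\int_0^\tau g(\tau-s)\,\frac{\lambda^2}2\,m_s(\lambda)\,ds=1-m_\tau(\lambda)\le1.\;} \tag{5}
$$

The inequalities hold because $m_s\ge m_\tau\ge0$ for $s\le\tau$. In particular, $(1+\lambda^2)m_\tau(\lambda)$ is bounded in $\lambda$ for each $\tau>0$.

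**Step 2: superposition.** The function $f$ is bounded. On $|\lambda|\ge1$ it equals $\lambda^{-2}\cdot\lambda^2f$, which is integrable by Hölder's inequality. So $f\in L^1$, and $u_0$ has the bounded continuous version $u_0(x)=\int e^{i\lambda x}f(\lambda)\,d\lambda$.

By Step 1, $m_\tau$ is integrable. Hence (3) is the Fourier inversion formula for the density of $x+B_t$, and

$$
u(t,x)=\mathbb E\,u_0(x+B_t)=\int e^{i\lambda x}m_\tau(\lambda)f(\lambda)\,d\lambda. \tag{6}
$$

By dominated convergence, $u(t,\cdot)\to u_0$ uniformly as $t\downarrow0$. Since $(1+\lambda^2)m_sf\in L^1$ for every $s>0$, formula (6) also shows that $u$ is $C^2$ in $x$, with

$$
u_{xx}(s^{\beta/\alpha},x)=-\int e^{i\lambda x}\lambda^2m_s(\lambda)f(\lambda)\,d\lambda. \tag{7}
$$

**Step 3: the equation.** Multiply the equality in (5) by $e^{i\lambda x}f(\lambda)$ and integrate over $\lambda$. By (5) itself, the double integral of the absolute value is at most $\|f\|_1$. Fubini's theorem, (6) and (7) therefore give

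$$
-\frac12\int_0^\tau g(\tau-s)\,u_{xx}(s^{\beta/\alpha},x)\,ds=u_0(x)-u(t,x).
$$

This is (4). ∎

**The Dirac initial value.** Take $u_0\in\mathcal S(\mathbb R)$ and $x=0$, so that $u_{xx}(t,0)=\mathbb E\,u_0''(B_t)$. Then (4) says that $K(t,0,\cdot)$ solves the equation in $\mathcal S'(\mathbb R)$ with initial value $\delta_0$. This is the distributional version stated as a remark in [GJ].

**Comparison.** The table shows what (5) replaces.

| Task | In [GJ] and [GJRS] | Here |
|---|---|---|
| $K$ and $u$ are well defined | $M$-Wright representation, a Gaussian integral, the moment of order $-1/2$ | $(1+\lambda^2)m_\tau$ is bounded |
| Two derivatives in $x$ | For each derivative, the $M$-Wright representation, Hölder's inequality against a Gaussian, and a moment lemma | The same bound |
| Exchange of the $s$- and $\lambda$-integrals | Left implicit in the arXiv version of [GJ] | $1-m_\tau\le1$ |
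| Existence of Donsker's delta | Weighted exponential moments of the $M$-Wright function | The same bound and Taylor's formula (Section 3) |

## 3. The two facts presupposed by the statement

The statement of Theorem 1 presupposes (2) and the existence of Donsker's delta. Both were known before [GJ]. We include proofs to show that no special-function estimate is hidden in them.

### The signs (2) follow from (1)

This is a case of Schoenberg's theorem [Sch], proved by the familiar device of averaging over orthogonal directions. Let $(e_j)_{j\in\mathbb Z}$ be real and orthonormal, and put $X_j=\langle\cdot,e_j\rangle$. For $z\ge0$ and $h>0$,

$$
0\le\mathbb E\Bigg[\prod_{k=1}^N\big(1-\cos(\sqrt{2h}\,X_{-k})\big)\,\bigg|\frac1n\sum_{j=1}^ne^{i\sqrt z\,X_j}\bigg|^2\Bigg]
\xrightarrow[n\to\infty]{}\sum_{k=0}^N(-1)^k\binom Nk E_\beta(-z-kh).
$$

To see the limit, expand the square. By (1), each off-diagonal term contributes $n^{-2}$ times the right-hand side. The diagonal contributes $O(1/n)$. Dividing by $h^N$ and letting $h\downarrow0$ gives (2).

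### Donsker's delta exists

The $T$-transform of $\Phi\in L^2(\mu_\beta)$ is $T\Phi(\theta)=\mathbb E[\Phi\,e^{i\langle\cdot,\theta\rangle}]$, for complex Schwartz functions $\theta$. It extends to $(\mathcal S)^{-1}_{\mu_\beta}$ for $\theta$ near $0$, and the generalized expectation is $T\Phi(0)$.

Weak integrals are defined by the following general criterion [GJRS, Theorem 4.10], stated in its equivalent $T$-transform form. Suppose that, for $\theta$ in a neighbourhood of $0$, the map $\lambda\mapsto T\Phi_\lambda(\theta)$ is measurable and $\int|T\Phi_\lambda(\theta)|\,d\lambda$ is uniformly bounded. Then $\int T\Phi_\lambda(\theta)\,d\lambda$ is the $T$-transform of a distribution, called $\int\Phi_\lambda\,d\lambda$.

Take $\Phi_\lambda=e^{i\lambda(x+B_t-y)}$ and put $b=|\lambda|t^{\alpha/2}$. Since $E_\beta$ is entire, (1) extends to complex arguments, with the bilinear pairing. Thus

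$$
T\Phi_\lambda(\theta)=e^{i\lambda(x-y)}E_\beta\big(-\tfrac12b^2+w\big),\qquad
w=-\lambda\langle\eta_t,\theta\rangle-\tfrac12\langle\theta,\theta\rangle .
$$

If $\|\theta\|_2\le1$, then $|w|\le b+\frac12$. By (2), all Taylor coefficients of $E_\beta$ at $-b^2/2$ are nonnegative, so

$$
|T\Phi_\lambda(\theta)|\le E_\beta\big(-\tfrac12b^2+b+\tfrac12\big).
$$

Line (5) gives $E_\beta(-z)\le\Gamma(1+\beta)/z$ for $z>0$. The majorant is therefore continuous and $O(\lambda^{-2})$ at infinity, hence integrable. So the weak integral exists, and evaluation at $\theta=0$ gives (3).

## 4. Supplement: bounded continuous data

The Fourier hypothesis can be removed entirely. The tool is a fractional analogue of the Gaussian identity $\mathbb E\,h''(Z)=\mathbb E[(Z^2-1)h(Z)]$.

Take three independent random variables:

- $Z$ is standard normal.
- $R$ has density $(1-\beta)(1-r)^{-\beta}$ on $(0,1)$.
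- $A\ge0$ has Laplace transform $E_\beta(-z)$. It exists by (2) and Bernstein's theorem that a completely monotone function is the Laplace transform of a positive measure.

Set

$$
Y=\sqrt{AR^\beta}\,Z,\qquad W=\frac{2-3\beta+\beta Z^2}{\Gamma(2-\beta)}.
$$

**Theorem 2.** *Let $u_0$ be a bounded Borel function and $u(t,x)=\int K(t,x,y)u_0(y)\,dy$. For each $t>0$, in the sense of distributions in $x$,*

$$
u_{xx}(t,x)=t^{-\alpha}\,\mathbb E\Big[W\big(u_0(x+t^{\alpha/2}Y)-u_0(x)\big)\Big]. \tag{8}
$$

*If $u_0$ is continuous, then $u(t,\cdot)\in C^2$ and (4) holds everywhere, with an absolutely convergent integral. Conversely, if $u(t,\cdot)\in C^2$ for one $t>0$, then $u_0$ has a continuous version.*

**Proof.** For $n\ge0$,

$$
\mathbb EA^n=\frac{n!}{\Gamma(1+\beta n)},\qquad
\mathbb ER^{\beta n}=\frac{\Gamma(2-\beta)\Gamma(1+\beta n)}{\Gamma(2-\beta+\beta n)},\qquad
\mathbb E[WZ^{2n}]=\frac{2(1-\beta+\beta n)}{\Gamma(2-\beta)}\,\frac{(2n)!}{2^nn!}.
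$$

Multiplying these gives

$$
\frac{\mathbb E[WY^{2n}]}{(2n)!}=\frac{2^{1-n}}{\Gamma(1+\beta(n-1))}.
$$

By symmetry, $\mathbb E[W\sin\lambda Y]=0$. Summing the cosine series yields

$$
\mathbb E\big[W(e^{i\lambda Y}-1)\big]=-\lambda^2E_\beta(-\lambda^2/2). \tag{9}
$$

Termwise integration is allowed because $|W|\le(2+Z^2)/\Gamma(2-\beta)$, and the same moment computation with this weight gives a series that converges absolutely for every $\lambda$.

The right side of (8) is the convolution of $u_0$ with a finite symmetric signed measure, of total variation at most $2t^{-\alpha}\mathbb E|W|$. By (9), this measure has Fourier transform $-\lambda^2E_\beta(-\lambda^2t^\alpha/2)$. It is therefore the second distributional derivative of the density of $B_t$. This proves (8).

Now let $u_0$ be continuous. Then $u$ and the right side of (8) are continuous in $(t,x)$, so $u(t,\cdot)\in C^2$ and (8) holds pointwise. Fix $t$ and $x$, and insert (8) into (4). Since $\int_0^\tau g(\tau-s)s^{-\beta}\,ds<\infty$, the integral converges absolutely. For the same reason, the difference of the two sides of (4) is the integral of $u_0$ against a finite signed measure that does not depend on $u_0$. By the equality in (5), this difference vanishes for every $u_0(y)=e^{i\lambda y}$. So the measure is zero, which proves (4).

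For the converse, (5) gives $\mathbb P(A=0)=\lim_{z\to\infty}E_\beta(-z)=0$, so $Y$ has a density. Hence $x\mapsto\mathbb E[Wu_0(x+t^{\alpha/2}Y)]$ is the convolution of a bounded function with an integrable one, and is continuous. Also $\mathbb EW=2/\Gamma(1-\beta)\neq0$. If $u_{xx}(t,\cdot)$ is continuous, solving (8) for $u_0(x)$ shows that $u_0$ agrees almost everywhere with a continuous function. ∎
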